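\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\age}{\operatorname{age}}
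\newcommand{\ex}{\operatorname{ex}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A sharp bound for components of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected reductive group with Weyl group $W$ over an algebraically closed field whose characteristic is zero or large. Let $\gamma\in(\Lie\bG)((t))$ be any regular semisimple element with non-empty Iwahori affine Springer fiber. We prove that the centralizer of $\gamma$ has at most $|W|$ orbits on the irreducible components of this fiber, with equality exactly when no root valuation of $\gamma$ lies strictly between $0$ and $1$. The inequality was conjectured by Tsai, and was known in type $A$ and in depth at least one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible components of a Springer fiber form a basis of its top homology, and the Springer correspondence tells us how many there are. The top homology of an affine Springer fiber carries an action of the affine Weyl group \cite{Lu96}, but outside type $A$ there is no general formula for the number of components. In this article we find the largest possible value of this number, taken modulo the centralizer, and the elements for which it is attained.

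Let $\bG$ be a connected reductive group over an algebraically closed field $k$, whose characteristic is zero or large in terms of the root system (see Appendix \ref{appchar}). Write $\Lg=\Lie\bG$, $F=k((t))$, $\CO=k[[t]]$ and $G=\bG(F)$, and let $v$ be the valuation on $\bar F$ with $v(t)=1$. Let $W$ be the Weyl group and $I\subset\bG(\CO)$ the preimage of a Borel subgroup. For $\gamma\in\Lg(F)$ regular semisimple, the Iwahori affine Springer fiber of Kazhdan and Lusztig \cite{KL88} is
\[\CX_\gamma=\{gI\in G/I\;|\;\Ad(g^{-1})\gamma\in\Lie I\}.\]
We always assume that it is non-empty. Denote by $n(\gamma)$ the number of orbits of $Z_G(\gamma)$ on its irreducible components. The numbers $v(\alpha(\gamma))\in\Q_{\ge0}$, for $\alpha$ a root of the centralizer over $\bar F$, are the {\bf root valuations} of $\gamma$. We call the smallest one the {\bf depth}. Our main result is

\begin{theorem}\label{main}
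For every such $\gamma$ we have $n(\gamma)\le|W|$. Equality holds if and only if no root valuation of $\gamma$ lies in the open interval $(0,1)$.
\end{theorem}

Tsai \cite[Theorem 1.1]{Ts20} proved that $n(\gamma)=|W|$ in depth $>1$. He conjectured that this persists in depth $1$, and that $n(\gamma)\le|W|$ for all $\gamma$ \cite[Conjecture 8.7]{Ts20}. Kivinen and Tsai \cite{KT} settled type $A$ by computing the Shalika germs of $GL_n$. Recently Yun \cite{Yu26} showed in all types that, in depth $\ge1$, the centralizer invariants in the top cohomology form the regular representation of $W$. For arbitrary $\gamma$ he obtained lower bounds. Components of certain shallow elements are described in \cite{BH26}. What is new in Theorem \ref{main} is the upper bound, and its strictness, outside type $A$ when some root valuation lies in $(0,1)$. This is the part of Tsai's conjecture that remained open. We recover the count in depth $\ge1$ along the way.

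The proof compares $\gamma$ with a degeneration $\gamma'$ lying in a proper Levi subgroup. Components can merge under degeneration, so no semicontinuity is available for free. To control the merging, we follow a component through a sequence of spaces of twisted arcs in Slodowy slices. This is a geometric form of the descent used by DeBacker \cite{De02} and Tsai \cite{Ts15}, with dimensions recorded by ages as in the motivic McKay correspondence \cite{DL02}. The outcome is an inequality $n(\gamma)\le\kappa\,n(\gamma')$, where $\kappa$ is a multiplicity in the nilpotent cone of a graded Lie algebra. We can arrange that the grading has rank one. Then $\kappa\le3$, and $\kappa>1$ occurs only in depth $<1/2$, where there is enough room to absorb it.

Section \ref{secreview} turns $n(\gamma)$ into the number of components of a subset of $\Lie I$. Sections \ref{secarcs} and \ref{secgeom} set up the descent, and Section \ref{secdim} derives a dimension estimate from it. The comparison inequality is proved in Section \ref{secspec}. In Section \ref{secind} we deduce Theorem \ref{main} from a list of estimates for $\kappa$, which are verified in Section \ref{secone}.

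\section{A review on affine Springer fibers and root valuations}\label{secreview}

Let $\Lb\subset\Lg$ be the image of $\Lie I$, let $\Lt\subset\Lb$ be a Cartan subalgebra, and let $\chi:\Lg\to\Lc=\Lt/W$ be the adjoint quotient. We also write $\chi$ for the adjoint quotient of a Levi subalgebra. Fix roots of unity $\zeta^u$, multiplicative in the rational number $u$, such that the order of $\zeta^u$ is the denominator of $u$ (assumed invertible in $k$). As in \cite{GKM09}, a regular semisimple $\gamma$ is conjugate over $\bar F$ to a series
\[\sum_{u\ge0}\gamma_ut^u,\qquad \gamma_u\in\Lt,\qquad w\gamma_u=\zeta^u\gamma_u,\]
where $w\in W$ is determined by the series. Every regular series of this kind arises from $\Lg(F)$. We identify $\gamma$ with such a series and write $\gamma_{<r}$ for its truncation. For $\bG$ simple, $\gamma$ is {\bf elliptic} if $\Lt^w=0$, and then its depth is positive. In general, the smallest parabolic subgroup of $W$ containing $w$ gives a Levi subgroup whose Lie algebra contains a conjugate of $\gamma$ that is elliptic in each simple factor.

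Our spaces of arcs have the form $X\times\A^\infty$ with $X$ of finite type. A {\bf cylinder} will mean a closed subset defined by finitely many equations. Its components and codimension, as well as flatness of maps, are understood at a finite level. For a cylinder $B\subset\Lc(\CO)$ let $Y(B)$ be its preimage in $\Lie I$. For $a=\chi(\gamma)$ put $B_a=a+t^\ell\Lc(\CO)$, where $\ell$ is always taken sufficiently large. The next lemma is close to arguments in \cite{BKV,FKV}.

\begin{lemma}\label{cyl}
The cylinder $Y(B_a)$ has exactly $n(\gamma)$ irreducible components.
\end{lemma}

\begin{proof}
Let $T$ be the centralizer of $\gamma$. As $\chi|_{\Lie T}$ is \'etale at $\gamma$, it identifies $\gamma+\Lambda$ with $B_a$ for a small lattice $\Lambda\subset\Lie T$. The gradients at $\gamma+\xi$ of the basic invariants span a lattice $\Lambda_0\subset\Lie T$ that is independent of $\xi\in\Lambda$. We have $\Ad(g^{-1})\Lambda_0\subset\Lg(\CO)$ whenever $gI\in\CX_{\gamma+\xi}$. Taking $\Lambda\subset t\Lambda_0$ gives $\CX_{\gamma+\xi}=\CX_\gamma$. Since $H^1(F,T)=0$, every $X\in Y(B_a)$ equals $\Ad(g^{-1})(\gamma+\xi)$, with $\xi\in\Lambda$ unique and $gI\in\CX_\gamma$ unique up to $T(F)$.

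Let $Z\subset\CX_\gamma$ be the union of one orbit of components, and $Y_Z$ the set of those $X$ with $gI\in Z$. It is irreducible, since a single component suffices to sweep it out. The $Y_Z$ cover $Y(B_a)$ and none contains another. It remains to see that they are closed.

The module $\Lg(\CO)/([\Lg(\CO),X]+\Lg(\CO)^X)$ is killed by a power of $t$ depending only on $a$. By Hensel's lemma $Y_Z$ is therefore invariant under translation by some $t^{\ell'}\Lg(\CO)$, so it comes from a constructible set at a finite level. Let $X$ be a $k[[s]]$-point of $Y(B_a)$ with generic point in $Y_Z$. It defines a $k[[s]]$-point $\xi$ of $\Lambda$, and the transporter from $X$ to $\gamma+\xi$ is a $T$-torsor over $A=k[[s]]((t))$. The torus splits over some $A'=A[t^{1/m}]$. This ring is factorial, and $A'^\times\to k((t^{1/m}))^\times$ is onto with uniquely $m$-divisible kernel. Hence $H^1(A,T)=H^1(F,T)=0$. We obtain a $k[[s]]$-point $gI$ of the affine flag variety. Its generic point lies in $Z$, hence so does its special point.
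\end{proof}

Put $\rho(\gamma)=n(\gamma)/|W|$. By Lemma \ref{cyl}, $\rho$ is the product of the corresponding numbers for the simple factors of $\Lg$.

\begin{lemma}\label{levi}
If $\gamma\in(\Lie\bM)(F)$ for a Levi subgroup $\bM$, then $\rho(\gamma)$ is the same for $\bM$ and for $\bG$.
\end{lemma}

\begin{proof}
Choose a parabolic subgroup with Levi factor $\bM$ and nilradical $\mathfrak n$. Its $F$-points have $|W|/|W_\bM|$ orbits on $G/I$. The intersection of $\CX_\gamma$ with each orbit maps onto the affine Springer fiber for $\bM$, equivariantly for the centralizer. The fibers are irreducible of dimension $v(\det(\ad\gamma|\mathfrak n))$, because $g\mapsto\Ad(g^{-1})\gamma-\gamma$ is an isomorphism from the unipotent radical to $\mathfrak n$ over $F$; see \cite[\S5]{KL88}. The lemma follows since Iwahori affine Springer fibers are equidimensional (\cite[\S4]{KL88}, \cite[Lemma 4.1]{Ts20}).
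\end{proof}

In particular $\rho(\gamma)=1$ for split $\gamma$. We also recall from \cite{Be96} that $2\dim\CX_\gamma=\sum_\alpha v(\alpha(\gamma))-\codim\Lt^w$. Suppose $\bG$ is simple with Coxeter number $h$ and all root valuations equal $1/h$. Then $\dim\CX_\gamma=0$, and so $n(\gamma)=1$, as $\CX_\gamma$ is connected for simply connected groups \cite[\S4]{KL88}. Taking such an element in each simple factor of a Levi subgroup $\bM$, and adding a small central term, we get a regular semisimple element $\gamma_\bM$ with
\begin{equation}\label{cox}
\rho(\gamma_\bM)=1/|W_\bM|,\qquad \operatorname{depth}(\gamma_\bM)=1/h_\bM,
\end{equation}
where $h_\bM$ is the largest Coxeter number of a simple factor of $\bM$.

\section{Twisted arcs and normalizations}\label{secarcs}

Let $\mu$ be the diagonalizable group with character group $\Q/\Z$. We represent its weights by numbers in $[0,1)$. A linear coordinate is given the same weight as the basis vector dual to it. For a smooth affine $\mu$-variety $X$, let $J(X)$ be the scheme of arcs that send each function of weight $u$ to an element of $t^u\CO$. Setting $t=0$ gives a map $J(X)\to X^\mu$. Its fiber $J_x(X)$ depends only on the completion $\hat X_x$ with its $\mu$-action.

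For a representation $V$ of $\mu$, let $\age V$ be the sum of its weights, and put
\[\eps_r(V)=\age V-\tfrac12(1-r)\dim V.\]
This extends additively to virtual representations. Call $V$ {\bf $r$-symmetric} if its multiset of weights is stable under $u\mapsto u'$, where $u'\equiv-r-u$. For $r>0$ the number $u+u'+r$ is a positive integer. Summing over $u$ gives

\begin{lemma}\label{agelem}
If $r>0$ and $V$ is $r$-symmetric, then $\eps_r(V)\ge0$. Equality holds if and only if all weights of $V$ are $\le1-r$.
\end{lemma}

Fix $\gamma=\sum\gamma_ut^u$ and $w$. For rational $r\ge0$, let $\Ll^r$ (resp. $\Ll^{r+}$) be the centralizer in $\Lg$ of the $\gamma_u$ with $u<r$ (resp. $u\le r$). Let $\Lc^r$ (resp. $\Lc^{r+}$) be its adjoint quotient. The element $w$ acts on these quotients. Choose on them homogeneous coordinates $P$ with $P\circ w=\zeta^{u(P)}P$. The action of $\mu$ {\bf at level $r$} gives $P$ the weight $u(P)-r\deg P$. With this action we put $D_r=J(\Lc^r)$, and we map $D_r$ to $D_0=\Lc(\CO)$ by
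\begin{equation}\label{embed}
\xi\longmapsto\chi(\gamma_{<r}+t^r\xi).
\end{equation}

A {\bf chart of level $r$} consists of two data. The first is a $\Q/\Z$-grading $\Ll=\bigoplus\Ll_u$ of $\Ll=\Ll^r$ that induces on $\Lc^r$ the same grading as $w$. The second is a possibly zero $\mathfrak{sl}_2$-triple $(e,h,f)$ of degrees $(r,0,-r)$. We name the chart by its Slodowy slice $S=e+\Ll^f$. Let $\mu$ act on $\Ll_u$ with weight $u-r$. Then $S$ is stable and $\chi$ induces a map $J(S)\to D_r$. We put
\[N_S=T_eS-T_0\Lc^r,\qquad \eps(S)=\eps_r(N_S).\]
Charts over algebraically closed extensions of $k$ are allowed. Each is conjugate to one defined over $k$, since actions of $\mu$ are rigid and there are finitely many nilpotent orbits in $\Ll_r$.

Give a coordinate on $\Ll^f$ dual to a vector of $h$-weight $-j$ the {\bf Kazhdan degree} $1+j/2$. The restriction to $S$ of an invariant of degree $d$ is then homogeneous of degree $d$. The Kazhdan degrees add up to $\frac12(\dim\Ll+\dim S)$, and the degrees of the basic invariants add up to $\frac12(\dim\Ll+\rank\Ll)$. The difference of the two sums is $\frac12\dim N_S$.

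\section{Geometric preparation}\label{secgeom}

Let $S$ be a chart of level $r$, and $L$ the adjoint group of $\Ll$. Let $z\in S^\mu$ have Jordan decomposition $z_s+e'$. The centralizer $\Ll'$ of $z_s$ is graded. Let $S'\subset\Ll'$ be a graded Slodowy slice at $e'$, with $\mu$ acting at level $r$. Put
\[N'=T_{e'}S'-T_0(\Ll'/\!/L'),\qquad V=T_z(S\cap\Ad(L)z).\]

\begin{lemma}\label{local}
(i) The representation $V$ is $r$-symmetric and $N_S=N'+V$. There is a $\mu$-equivariant isomorphism $\hat S_z\cong\hat S'_{e'}\times\hat V_0$ under which $\chi$ becomes $(x,v)\mapsto\chi(z_s+x)$.

(ii) Suppose $\chi(z)=\chi(\gamma_r)$. There is $r_1>r$ with the following property. For each rational $r'\in(r,r_1]$, the fiber of $D_r$ over $\chi(\gamma_r)$ is $D_{r'}$, and $S'$ can be regraded into a chart of level $r'$ such that $J_z(S)\cong J(S')\times J_0(V)$ over $D_{r'}$. Moreover
\begin{equation}\label{epsprime}
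\eps(S')=\eps_r(N')+\dim N'^\mu.
\end{equation}
\end{lemma}

\begin{proof}
(i) The slice $S$ is transversal to all orbits that it meets, so $V=[\Ll,z]-[\Ll,e]$. Both terms are $r$-symmetric because of the symplectic form on an orbit. Choose a graded complement to $\Ll^z$ in $\Ll$, and a smooth $\mu$-stable formal subscheme $\hat Q\subset\hat L_1$ tangent to it. The map $\hat Q\times\hat S'_{e'}\to\hat\Ll_z$, $(g,x)\mapsto\Ad(g)(z_s+x)$, is an isomorphism. The resulting projection $\hat S_z\to\hat S'_{e'}$ is equivariant, and smooth by transversality. Its relative tangent space is $V$. As $\mu$ is linearly reductive, (i) follows.

(ii) After conjugation we have $z_s=\gamma_r$ and $\Ll'=\Ll^{r+}$. Translation by $\gamma_r$ gives a map $\Lc^{r+}\to\Lc^r$ that is \'etale at $0$. It is equivariant both for the action coming from the grading and for the action coming from $w$. Hence these two actions on $\Lc^{r+}$ agree, and the fiber of $D_r$ is $J_0(\Lc^{r+})$.

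Regrade $\Ll'$ by adding $(r'-r)j/2$ to the degree of each vector of weight $j$ for the triple of $e'$. This does not change the grading of the invariants. Consider a coordinate on $S'$ or on $\Lc^{r+}$, of (Kazhdan) degree $d$. On arcs centered at $e'$, resp. at $0$, it ranges over $t^u\CO$, where $u\in(0,1]$ represents its weight at level $r$. At level $r'$ its weight is $u-(r'-r)d$. Let $r_1$ be the first value of $r'$ at which one of these numbers vanishes. Then $\gamma_u=0$ for $r<u<r_1$, because the first non-zero $\gamma_u$ with $u>r$ gives a non-zero fixed point of $\Lc^{r+}$ at level $u$. Dividing each coordinate by $t^{(r'-r)d}$ gives the required identifications. Finally
\[\age N_{S'}=\age N'+\dim N'^\mu-\tfrac12(r'-r)\dim N',\]
which is (\ref{epsprime}).
\end{proof}

The argument for the bases in (ii) shows inductively that (\ref{embed}) identifies each $D_r$ with a cylinder in $\Lc(\CO)$. Its regular semisimple points are the $\chi(\gamma')$ with $\gamma'_{<r}=\gamma_{<r}$. All these $\gamma'$ have the same charts of level $r$.

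We now apply Lemma \ref{local} to cylinders. Let $C$ be a point or a smooth irreducible curve, and let $B\subset C\times D_r$ be an irreducible cylinder. Write $Y_S(B)$ for its preimage in $C\times J(S)$. We make one exception. At level $0$ we use only the chart $S=\Lg$ with the trivial grading, and $Y_S(B)$ means the preimage $Y(B)$ in $C\times\Lie I$. The {\bf support} of an irreducible cylinder $\CV\subset Y_S(B)$ is the closure of its image in $S^\mu$. Its {\bf excess} is
\[\ex(\CV)=\codim(\CV,C\times J(S))-\codim(B,C\times D_r)+\eps(S).\]
At level $0$ this is $\codim(\CV,C\times\Lie I)-\codim B$.

Suppose $B\subset C\times D_\nu$ with $\nu>r$. Let $Z$ be the support of a component $\CV$ of $Y_S(B)$, and $z$ a geometric generic point of $Z$. Apply Lemma \ref{local}(ii) with $r'=\min(r_1,\nu)$. The components of the fiber $\CV_z$ have the form $\CV'\times J_0(V)$ for certain components $\CV'$ of $Y_{S'}(B)$. We call these the {\bf descendants} of $\CV$. Distinct components with support $Z$ have no common descendant. Conversely, any irreducible cylinder $\CV'\subset Y_{S'}(B)$ {\bf spreads out} to an irreducible cylinder $\CV$ with support $Z$, whose fiber $\CV_z$ is the union of the Galois conjugates of $\CV'\times J_0(V)$. In both situations (\ref{epsprime}) gives
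\begin{equation}\label{exdrop}
\ex(\CV)-\ex(\CV')=(\dim V^\mu-\dim Z)+\eps_r(V)\ \ge\ 0.
\end{equation}
To see the inequality, note that $\chi$ is constant on $Z$, so a dense subset of $Z$ lies in one $L$-orbit. Thus $\dim Z\le\dim V^\mu$, and for $r>0$ Lemma \ref{agelem} applies. For $r=0$ the middle expression is $\frac12\dim V-\dim Z$. It is non-negative because $Z\subset\Lb$, and an orbit meets $\Lb$ in half its dimension \cite[Theorem 3.3.7]{CG10}.

Each step of this process lowers $\dim\Ll$, or keeps $\Ll$ and lowers $\dim S$, or keeps both $\Ll$ and $S$. In the last case the successive values of $r_1$ lie in a discrete set. So level $\nu$ is reached in finitely many steps. We may therefore prove a statement about all charts by checking it at level $\nu$ and then passing from $S'$ to $S$. We call this {\bf induction along the descent}.

It remains to study the charts at which the descent ends. Let $S$ have level $\nu>0$. Write $\bar\Lc=(\Lc^\nu)^\mu$, and let $\bar\Lc^\circ\subset\bar\Lc$ be the locus where the discriminant of $\Ll$ is non-zero. In the next two lemmas we assume that $S^\mu$ contains a regular semisimple element $x$ of $\Ll$.

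\begin{lemma}\label{term}
(i) $N_S$ is a genuine $\nu$-symmetric representation. Its weights are the degrees of the virtual graded space $\Ll^e-\Ll^x$.

(ii) The map $S^\mu\to\bar\Lc$ is flat. At a general point $z$ of a component of a fiber, $N'$ is a subrepresentation of $N_S$ with $N'^\mu=0$, and $S'^\mu$ contains regular semisimple elements.

(iii) Over $\bar\Lc^\circ$, the map $J(S)\to S^\mu\times_{\bar\Lc}D_\nu$ is a tower of affine space bundles.
\end{lemma}

\begin{proof}
The map $\chi|_S$ is smooth at regular elements. This gives (iii). It also gives $N_S=[\Ll,x]-[\Ll,e]$, hence (i). For (ii), regular semisimple elements are dense in $S^\mu$, so they occur in $S'^\mu$ by Lemma \ref{local}(i). Thus $N'$ is genuine. If $Z$ is the component in question, then
\[\dim N_S^\mu\le\dim Z\le\dim V^\mu=\dim N_S^\mu-\dim N'^\mu.\]
So $N'^\mu=0$ and all fibers have the expected dimension.
\end{proof}

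\begin{lemma}\label{stein}
The map $S^\mu\to\bar\Lc$ factors through a finite surjection $\tilde\Lc\to\bar\Lc$ that is \'etale over $\bar\Lc^\circ$. The map $S^\mu\to\tilde\Lc$ is surjective and universally open, and its geometric fibers above $\bar\Lc^\circ$ are irreducible.
\end{lemma}

\begin{proof}
We compactify the fibers by covers of Hessenberg varieties, using the transversality argument of \cite{GKM06}. Let $L_0=(L^\mu)^\circ$ and $\La=\Ll^x\cap\Ll_\nu$. Let $\La^\circ$ be the regular part of $\La$, and $\Gamma$ the normalizer of $\La$ in $L_0$. By the conjugacy of Cartan subspaces \cite{Vi76}, the regular semisimple locus of $\Ll_\nu$ is $L_0\times^\Gamma\La^\circ$. The map $\La^\circ\to\bar\Lc^\circ$ is finite \'etale.

Indicate $h$-weights in parentheses. Let $Q=RU\subset L_0$ be the parabolic subgroup of non-positive weights, where $R$ is the centralizer of $h$. The orbit $Re$ is open in $\Ll_\nu(2)$. Also $U\times S^\mu\to e+\Ll_\nu(\le1)$ is an isomorphism, since it is one on tangent spaces at $(1,e)$ and respects the contracting Kazhdan action (cf. \cite{GG02}). Let $E\to\Ll_\nu(2)$, $y\mapsto\bar y$, be the normalization in the finite cover $R/R_e^\circ$ of $Re$. Put
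\[H=\{(g,x',y)\in L_0\times\La^\circ\times E\;|\;\Ad(g^{-1})x'\in\bar y+\Ll_\nu(\le1)\}/Q.\]
This is proper over $\La^\circ$.

For regular semisimple $x''\in\Ll_\nu$ we have $[\Ll_0,x'']+\Ll_\nu(\le1)=\Ll_\nu$. Indeed, the annihilator of the left side is $\Ll^{x''}\cap\Ll_{-\nu}(\le-2)$, whose elements are both semisimple and nilpotent. So the $Q$-torsor over $H$ is smooth over $\La^\circ\times E$. Hence $H\to\La^\circ$ is flat with normal geometric fibers, and its Stein factorization is finite \'etale. Moreover the locus $\bar y\in Re$ is dense in every fiber.

This locus is the quotient by the connected group $R_e^\circ$ of
\[\{(g,x')\in L_0\times\La^\circ\;|\;\Ad(g^{-1})x'\in S^\mu\}.\]
The quotient of the same variety by $\Gamma$ is the part of $S^\mu$ above $\bar\Lc^\circ$. Dividing the Stein factorization by $\Gamma$, we obtain a finite \'etale cover of $\bar\Lc^\circ$ onto which that part of $S^\mu$ maps with irreducible geometric fibers.

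Let $\tilde\Lc$ be the normalization of $\bar\Lc$ in this cover. Then $k[\tilde\Lc]$ is the integral closure of $k[\bar\Lc]$ in $k[S^\mu]$, so it is positively graded. The map $S^\mu\to\tilde\Lc$ is equidimensional by Lemma \ref{term}(ii), and its target is normal. It is therefore universally open \cite[14.4.4]{EGA}. Its image is an open cone containing the vertex, so it is surjective.
\end{proof}

\section{Dimension estimates}\label{secdim}

The flatness in (ii) below is a theorem of Bouthier, Kazhdan and Varshavsky \cite{BKV}. We need its analogue for slices, and the descent gives both.

\begin{proposition}\label{dim}
(i) If $S$ is a chart of level $r$ and $B\subset D_r$ is an irreducible cylinder, then every component of $Y_S(B)$ has excess $\ge0$.

(ii) The map $\Lie I\to\Lc(\CO)$ is flat. Hence, for any irreducible cylinder $B\subset C\times\Lc(\CO)$, every component of $Y(B)$ dominates $B$ and has excess $0$.

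(iii) If $r>0$ and $\eps(S)\le0$, then $Y_S(B)\ne\emptyset$ for every non-empty cylinder $B\subset D_r$.
\end{proposition}

\begin{proof}
(i) The discriminant cannot vanish identically on a non-empty cylinder. So a component $\CV$ contains a point with regular semisimple image $a$, and we may assume $a=\chi(\gamma)$. By the theorem on dimensions of fibers, $Y_S(B_a)$ has a component of excess $\le\ex(\CV)$. Take $\nu>r$ larger than all root valuations of $\gamma$, and follow descendants to level $\nu$. By (\ref{exdrop}) the excess does not increase. In the last chart $S''$, the cylinder $B_a$ lies over one point of $\bar\Lc^\circ$. By Lemma \ref{term}(iii) the excess there is $\eps(S'')$, which is non-negative by Lemmas \ref{term}(i) and \ref{agelem}.

For (ii) and (iii), the truncations of the maps in question are maps between affine spaces. By (i) their fibers have the expected dimension, so they are flat. In (iii) they are also homogeneous for positive degrees, hence surjective.
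\end{proof}

\section{Specialization of components}\label{secspec}

Let $\Ll'$ be a graded reductive Lie algebra such that $\Ll'_\nu$ contains a regular semisimple element $x$, where $\nu>0$. Let $\CN$ be the scheme-theoretic zero fiber of $\chi$ on $\Ll'_\nu$. Call a component of $\CN$ {\bf admissible} if, for a general element $e$ in it, all degrees of $\Ll'^e-\Ll'^x$ lie in $(0,1-\nu)$ modulo $\Z$. If this forces $\Ll'^e-\Ll'^x=0$, then $e$ is regular and $\chi$ is smooth at $e$. In particular
\begin{equation}\label{deep}
\text{if $\nu\ge1$, every admissible component has multiplicity $1$.}
\end{equation}

\begin{theorem}\label{compare}
Let $\gamma,\gamma'$ be regular semisimple, with Weyl group elements $w,w'$, and let $\nu>0$ be rational. Suppose that $\gamma_{<\nu}=\gamma'_{<\nu}$ and that all root valuations of $\gamma$ are $\le\nu$. Let $\Ll'$ be the centralizer of the $\gamma'_u$ with $u\le\nu$. Consider the gradings of $\Ll'$ that induce the same grading as $w'$ on the adjoint quotient and have a regular semisimple element in degree $\nu$. Let $\kappa\ge1$ bound the multiplicities of the admissible components for all of them. Then
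\[n(\gamma)\le\kappa\,n(\gamma').\]
\end{theorem}

Put $a=\chi(\gamma)$ and $a'=\chi(\gamma')$. Both lie in $D_\nu$. Choose a smooth irreducible curve $C\to\bar\Lc$ with points $c_1$ and $c_0$ mapping to $\chi(\gamma_\nu)$ and $\chi(\gamma'_\nu)$. Let $C^\circ$ be the preimage of $\bar\Lc^\circ$; it contains $c_1$. Put $B=C\times_{\bar\Lc}D_\nu$. After replacing $C$ by a finite cover, every component of $Y(B)$ has geometrically irreducible generic fiber over $C$. The theorem then follows from the next two lemmas, which hold for any choice of $C$.

\begin{lemma}\label{up}
The geometric generic fiber of $Y(B)\to C$ has at least $n(\gamma)$ components.
\end{lemma}

\begin{proof}
We prove the following claim by induction along the descent. Let $\Sigma$ be a non-empty set of components of $Y_S(B_a)$. Then there are a finite cover $C'\to C$ defined over $k$, a point $c_1'$ above $c_1$, and an irreducible cylinder $\CV\subset Y_S(C'\times_CB)$, such that the fiber of $\CV$ over $c_1'$ contains exactly one member of $\Sigma$, and $\CV$ has the same excess as that member.

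At level $\nu$, Lemmas \ref{term}(iii) and \ref{stein} match the components of $Y_S(B_a)$ with the points of $\tilde\Lc$ over $\chi(\gamma_\nu)$. The chart can be defined over $k$, so we can choose $C'$ over $k$ such that $\tilde\Lc$ splits above the preimage of $C^\circ$. Take for $\CV$ the closure of the preimage of a suitable sheet. Both excesses equal $\eps(S)$.

At a lower level, choose $Z$ \emph{minimal} among the supports of the members of $\Sigma$. Apply the claim to the set of all descendants of the members with support $Z$, and spread out the resulting cylinder to $\CV$. It contains exactly one member with support $Z$. By minimality it contains no other member. The two excesses change by the same amount in (\ref{exdrop}). This proves the claim.

Now assume, as we may, that the components of $Y(B)$ have geometrically irreducible generic fibers. At level $0$ the cylinder $\CV$ has excess $0$. By Proposition \ref{dim}(ii) it is a component, hence the pullback of a component of $Y(B)$. So for every $\Sigma$, some component of $Y(B)$ contains exactly one member of $\Sigma$. Start with all components of $Y(B_a)$, remove that member, and repeat. This produces $n(\gamma)$ distinct components of $Y(B)$.
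\end{proof}

\begin{lemma}\label{down}
The cylinder $Y(B)$ has at most $\kappa\,n(\gamma')$ components. If $\bar\Lc$ is a line and $C=\bar\Lc$, then $\kappa$ may be replaced by $1$. If no component of $Y(B)$ has support $\{0\}$, then $n(\gamma')$ may be replaced by the number of components of $Y(B_{a'})$ not contained in $t\Lg(\CO)$.
\end{lemma}

\begin{proof}
This time the claim is as follows. Let $\Sigma$ be a non-empty set of components of $Y_S(B)$ that have excess $\le0$ and whose generic points lie over $C^\circ$. Then some point of $\{c_0\}\times Y_S(B_{a'})$, over an extension of $k$, lies on at least one and at most $\kappa$ members of $\Sigma$.

Suppose $S$ has level $\nu$. Since $\Sigma\ne\emptyset$, Lemmas \ref{term} and \ref{stein} apply. The scheme $X=C\times_{\bar\Lc}S^\mu$ is flat over $C$, and $Y_S(B)=X\times\A^\infty$. All components therefore have excess $\eps(S)$. By Lemma \ref{agelem} we get $\eps(S)=0$, and all weights of $N_S$ are $\le1-\nu$.

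Let $X_1\subset X$ correspond to a member of $\Sigma$. It dominates a component of $C\times_{\bar\Lc}\tilde\Lc$, and is the only component of $X$ to do so. That component is finite over $C$, so it has a point above $c_0$. Since $X\to C\times_{\bar\Lc}\tilde\Lc$ is open and surjective, $X_1$ meets the fiber $X_{c_0}$. It therefore contains a component $Z$ of this fiber.

Let $z$ be a general point of $Z$, and apply Lemma \ref{local} with $\gamma'$ in place of $\gamma$. By Lemma \ref{term}(ii) and the $\nu$-symmetry of $N'$, the weights of $N'$ lie in $(0,1-\nu)$. Moreover $\CN\cap S'^\mu$ is zero-dimensional. So the orbit of $e'$ is dense in an admissible component of $\CN$, whose multiplicity is the length of $\CN\cap S'^\mu$. By Lemma \ref{local}(i), this length is also the multiplicity of $Z$ in $X_{c_0}$. As $X$ is flat over a smooth curve, at most $\kappa$ components of $X$ pass through $(c_0,z)$. When $C=\bar\Lc$, the scheme $X=S^\mu$ has only one component. Finally $\eps(S')=0$ by (\ref{epsprime}), so Proposition \ref{dim}(iii) gives a point of $J_z(S)$ above $B_{a'}$. This proves the claim at level $\nu$.

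At a lower level, choose $Z$ \emph{maximal} among the supports of the members of $\Sigma$. By (\ref{exdrop}), the claim applies to the set of all descendants of the members with support $Z$. It gives a point above the generic point of $Z$ that lies on between $1$ and $\kappa$ of these members. By maximality it lies on no other member.

At level $0$, let $\CV\in\Sigma$ contain the point just found. By Proposition \ref{dim}(ii) and the theorem on dimensions of fibers, $\CV$ contains a whole component of $\{c_0\}\times Y(B_{a'})$ through this point. That component lies in at most $\kappa$ members of $\Sigma$. It is not contained in $t\Lg(\CO)$ unless $Z=\{0\}$. Start with all components of $Y(B)$, remove the members containing that component, and repeat. Each round uses a new component of $Y(B_{a'})$, and the lemma follows.
\end{proof}

\section{Induction on the rank}\label{secind}

Let $\Ls$ be a graded simple Lie algebra. We say that the grading has {\bf rank one in degree $\nu$} if $\Ls_\nu$ contains a regular semisimple element $x$ with $\Ls^x\cap\Ls_0=0$ and $\Ls^x\cap\Ls_\nu=kx$. The grading of $\Ls^x$ is then given by an elliptic automorphism of the root system, which has $\zeta^\nu$ as a simple eigenvalue with a regular eigenvector. We record its outer order in the type, as in ${}^2A_n$. Write $\nu=d/m$ in lowest terms. By Springer's lists of regular elements \cite[\S\S5--6]{Sp74}, either $m$ is the (twisted) Coxeter number, or the type and $m$ are among
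\begin{equation}\label{list}
\begin{gathered}
(G_2,3),\quad(F_4,8),\quad(E_6,9),\quad({}^2E_6,12),\quad(E_7,14),\\
(E_8,15),\quad(E_8,20),\quad(E_8,24).
\end{gathered}
\end{equation}
We will prove the following estimates in Section \ref{secone}.

\begin{proposition}\label{est}
For a grading of rank one in degree $\nu>0$, the admissible components have multiplicity at most $\kappa$, where:
\begin{enumerate}
\item[(i)] $\kappa=1$ if $\nu\ge1$ or $\nu=(m-1)/m$;
\item[(ii)] $\kappa=1$ in inner type $A$, in type ${}^2D_n$ $(n\ge3)$, and in type ${}^2A_2$ if $\nu\ne1/6$;
\item[(iii)] $\kappa=1$ if $\nu\ge1/2$ and the type is not $G_2$, $F_4$ or $E_8$;
\item[(iv)] $\kappa=2$ in types $A$, $B$, $C$, $D$, twisted or not, and $\kappa=3$ in types $E_6$ and ${}^2E_6$.
\end{enumerate}
\end{proposition}

We now prove Theorem \ref{main}. It suffices to establish

\begin{proposition}\label{ell}
Let $\bG$ be simple and $\gamma$ elliptic of depth $\nu_0$. Then $\rho(\gamma)=1$ if $\nu_0\ge1$, and $\rho(\gamma)<1$ if $\nu_0<1$.
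\end{proposition}

\begin{proof}[Proof that Proposition \ref{ell} implies Theorem \ref{main}]
Choose a Levi subgroup $\bM$ such that $\gamma$ is elliptic in each simple factor. By Lemma \ref{levi} we have $\rho(\gamma)\le1$, with equality exactly when all these factors have depth $\ge1$. In that case $\gamma_u=0$ for $0<u<1$, since $w$ fixes the center of $\Lie\bM$. So no root valuation lies in $(0,1)$. Otherwise some root of $\bM$ has its valuation in $(0,1)$.
\end{proof}

The induction will carry a quantitative bound in small depth. Put
\[b(\nu)=\tfrac14\ \text{ on }(\tfrac13,\tfrac12),\qquad b(\nu)=\tfrac16\ \text{ on }(\tfrac16,\tfrac13],\qquad b(\nu)=\tfrac1{12}\ \text{ on }(0,\tfrac16].\]
Call an elliptic $\gamma$ {\bf basic} if all its root valuations equal one number $\nu=d/m$ and the $\zeta^\nu$-eigenspace of $w$ is a line. Then $m$ divides the degree of exactly one basic invariant $P$. By (\ref{list}) we have $\deg P=m$, except in the cases $(G_2,3)$ and $(E_8,15)$, where $\deg P=2m$.

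\begin{lemma}\label{basic}
If $\gamma$ is basic of depth $\nu<1$, then $\rho(\gamma)<1$. If moreover $\nu<1/2$ and $\deg P=m$, then $\rho(\gamma)\le b(\nu)$.
\end{lemma}

\begin{proof}
Here $\bar\Lc$ is a line, whose coordinate is the coefficient of $t^{\nu\deg P}$ in $P$. Take $C=\bar\Lc$, so that $B=D_\nu$, and let $n_0$ be the number of components of $Y(D_\nu)$. Lemma \ref{down} gives
\begin{equation}\label{n0}
n_0\le n(\gamma')\quad\text{for every $\gamma'$ of depth $\ge\nu$.}
\end{equation}
The components of $Y(D_\nu)$ dominate $D_\nu$ and $\nu<1$, so none has support $\{0\}$. Take $\gamma'=t\lambda$ with $\lambda\in\Lt$ regular. The finite flag variety is a component of $\CX_{\gamma'}$, and the corresponding component of $Y(B_{a'})$ lies in $t\Lg(\CO)$. Thus the last part of Lemma \ref{down} gives $n_0<|W|$.

Choose integers $i,j$ with $id+jm=1$, and let $s\in\Gm$ act on $\Lie I$ by $X(t)\mapsto s^jX(s^it)$. This action preserves each component of $Y(D_\nu)$ and multiplies the coordinate on $C$ by $s^{\deg P/m}$. So the general fiber over $C$ of each component has at most $\deg P/m$ components.

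Suppose $\deg P=m$. Lemma \ref{up} then gives $n(\gamma)\le n_0<|W|$. Let $\nu<1/2$. In rank $\ge3$, apply (\ref{n0}) to the element $\gamma_\bM$ of (\ref{cox}). For the three ranges of $\nu$, take $\bM$ of type $A_1\times A_1$, of type $A_2$, and with a connected diagram of rank three, respectively. In smaller rank the cases are $(A_2,\frac13)$, $(B_2,\frac14)$ and $(G_2,\frac16)$, and there $n(\gamma)=1$. In every case $\rho(\gamma)\le b(\nu)$.

Suppose $\deg P=2m$. The elements with regular nilpotent reduction form an open subset of $Y(D_\nu)$ with irreducible fibers over $C$, because $\chi$ is smooth at regular elements. Hence $n(\gamma)\le2n_0-1$. By (\ref{n0}) it suffices to find $\gamma'$ of depth $\ge\nu$ with $\rho(\gamma')=1/2$. For $G_2$ and $\nu=1/3$, take $\gamma_\bM$ with $\bM$ of type $A_1$. For $E_8$ and $\nu\le13/15$, take $\gamma'$ in a Levi subalgebra of type $A_7$, with all root valuations there equal to $7/8$ and with small central part. For such an element of $\mathfrak{sl}_8(F)$ there are $8!/2$ orbits of components. This is the leading coefficient in the point count of \cite{KT}: the Dyck path of area zero in an $8\times7$ rectangle has runs $(2,1^6)$, and contributes the multinomial coefficient $8!/2!$. So $\rho(\gamma')=1/2$ by Lemma \ref{levi}.

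The two remaining cases have $\nu=(m-1)/m$. Here $\kappa=1$ for $\gamma'=t\lambda$, by Proposition \ref{est}(i). Lemmas \ref{up} and \ref{down}, applied to a cover of $C$, give $n(\gamma)\le|W|-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ell}]
We use induction on the rank. Let $\nu$ be the largest root valuation of $\gamma$, and $\La\subset\Lt$ the $\zeta^\nu$-eigenspace of $w$. It contains $\gamma_\nu$, which is regular in $\Ll^\nu$. Choose a root $\alpha$ of $\Ll^\nu$ and a general vector $\gamma'_\nu\in\La\cap\ker\alpha$. Let $\Ll'$ be the centralizer of $\gamma'_\nu$ in $\Ll^\nu$. Its roots are those of $\Ll^\nu$ that are proportional to $\alpha$ on $\La$. Thus $w$ normalizes $\Ll'$, and $\La\cap[\Ll',\Ll']$ is a line spanned by a regular element of $\Ll'$. It follows that $w$ permutes the simple factors of $\Ll'$ transitively. Let $q$ be their number, and $\Ls$ one of them.

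Consider a grading of $\Ll'$ that induces the same grading as $w$ on the adjoint quotient and has a regular semisimple element in degree $\nu$. Projection identifies the degree $u$ part of $[\Ll',\Ll']$ with the degree $qu$ part of a grading of $\Ls$. This preserves $\CN$ and admissibility, with $\nu$ replaced by $q\nu$. Regular elements with a given eigenvalue in a coset of a Weyl group are conjugate \cite[Theorem 6.4]{Sp74}. Comparing with $w^q$, we see that the grading of $\Ls$ has rank one in degree $q\nu$. Let $\kappa$ be the best bound that Proposition \ref{est} gives for it.

Choose $w'\in W(\Ll')w$ preserving a system of simple roots of $\Ll'$. Let $\lambda$ be the sum of the positive coroots of $\Ll'$, and put
\begin{equation}\label{degen}
\gamma'=\gamma_{<\nu}+\gamma'_\nu t^\nu+\lambda t^\ell\qquad(\ell\text{ a large integer}).
\end{equation}
This element is regular semisimple. It is elliptic in each simple factor of a proper Levi subgroup $\bM$, whose corank is the number of $w'$-orbits of simple roots of $\Ll'$. Theorem \ref{compare} gives $\rho(\gamma)\le\kappa\rho(\gamma')$.

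\smallskip
\emph{Depth $\nu_0\ge1$.} Here $\kappa=1$, so $\rho(\gamma)\le1$ by induction. For the reverse inequality, apply Theorem \ref{compare} with $\nu=1$ to a split element with all root valuations $1$, letting our $\gamma$ play the role of $\gamma'$. By (\ref{deep}) we get $|W|\le n(\gamma)$.

\smallskip
From now on $\nu_0<1$. By Lemma \ref{basic} we may assume that $\gamma$ is not basic, that is, $\Ll'\ne\Lg$. Then $\gamma'_{\nu_0}$ is a non-zero vector in the center of $\Ll'$. It has no component in the center of $\Lie\bM$, on which $w'$ is trivial. So in some simple factor $\bM_1$ of $\bM$, the component $\delta$ of $\gamma'$ has depth exactly $\nu_0$. The other factors have $\rho\le1$ by induction. Therefore
\begin{equation}\label{step}
\rho(\gamma)\le\kappa\,\rho(\delta).
\end{equation}

\emph{Depth $1/2\le\nu_0<1$.} Proposition \ref{est}(iii) gives $\kappa=1$, and we conclude by induction.

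\smallskip
\emph{Depth $\nu_0<1/2$, classical groups.} We prove $\rho(\gamma)\le b(\nu_0)$ by induction. Lemma \ref{basic} covers the basic elements, and (\ref{step}) covers the case $\kappa=1$. If $\bG$ has type $A$, then $\Ls$ has inner type $A$, so $\kappa=1$.

In types $B$, $C$, $D$, write $\gamma_{<\nu}+\gamma'_\nu t^\nu=(c_1,\dots,c_n)$ in the usual coordinates. Suppose that $\Ls$ comes from a set of indices with $c_i=\pm c\ne0$. Then $\Ls$ has type $A$. It is inner unless $t^u\mapsto\zeta^{qu}t^u$ sends $c$ to $-c$, and in that case $q\nu\ge q\,v(c)\ge1/2$. Either way $\kappa=1$.

So suppose that $\Ls$ comes from the $j$ indices with $c_i=0$, and that $\kappa=2$. By Proposition \ref{est} we have $j\ge2$ and $\nu<1/2$, and $w$ acts on these $j$ coordinates through $W(\Ls)$. We now make a different choice in (\ref{degen}). Replace $\lambda t^\ell$ by
\[(t^{1/2},-t^{1/2},0,\dots,0)+t^\ell(1,1,2,\dots,j-1)\]
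in these coordinates, and let $w'$ act on them by a transposition. Theorem \ref{compare} still applies. The Levi subgroup $\bM$ now has, besides $\bM_1$, a factor of type $A_1$ in which the depth is $1/2$ and $\rho=1/2$. Hence $\rho(\gamma)\le2\cdot\frac12\cdot\rho(\delta)\le b(\nu_0)$.

\smallskip
\emph{Depth $\nu_0<1/2$, exceptional groups.} Leave aside the basic elements with $\deg P=2m$. They are covered by Lemma \ref{basic}, and never occur in a proper Levi subgroup. For all other $\gamma$ we claim the following upper bounds on $\rho(\gamma)/b(\nu_0)$:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&\frac13<\nu_0<\frac12&\frac16<\nu_0\le\frac13&\nu_0\le\frac16\\\hline
G_2,\ F_4,\ E_6&1&2&2\\
E_7&2&2&4\\
E_8&2&4&8
\end{array}\]
They give $\rho(\gamma)\le2/3$, which finishes the proof.

For basic elements the claim is Lemma \ref{basic}. Otherwise, $\zeta^{\nu_0}$ is an eigenvalue of $w$ on the center of $\Ll'$, and this representation is defined over $\Q$. So $\Ll'$ has corank $\ge2$, and corank $\ge4$ in the first column. Proposition \ref{est} now yields two facts.
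\begin{enumerate}
\item[(a)] We have $\kappa\le2$ unless $\Ls$ has type $E_6$ or ${}^2E_6$. In that case $\kappa\le3$, the group $\bG$ is $E_8$, we are not in the first column, and $\bM_1$ is classical because $\bM$ has corank $\ge4$.
\item[(b)] If $\Ls$ has type $A_1$, $A_2$ or ${}^2A_2$, then $\kappa=1$ outside the last column. This applies whenever $\bM$ has corank one.
\end{enumerate}
We feed these into (\ref{step}). In the first row $\bM_1$ is classical. In its first column only $E_6$ can occur, and $\Ls$ has rank $\le2$, so (b) applies. The rest of the row follows from (a). For $E_7$ we get the bounds $(2,2,2)$ if $\bM_1$ is classical, and $(1,2,4)$ if $\bM_1=E_6$. For $E_8$ we get $(2,3,3)$ if $\bM_1$ is classical, $(2,4,4)$ if $\bM_1=E_6$, and $(2,2,8)$ if $\bM_1=E_7$. This proves the claim.
\end{proof}

\section{Gradings of rank one}\label{secone}

We prove Proposition \ref{est}. By (\ref{deep}) we may assume $\nu=d/m<1$. In all our cases the elliptic automorphism of the root system has order $m$. By \cite{RLYG}, its lifts to $\Ls$ are conjugate and have order $m$. So we may write $\Ls=\bigoplus_{j\in\Z/m}\Ls[j]$ with $\Ls[j]=\Ls_{j\nu}$. The same reference gives the Kac coordinates of this grading. They are all $1$ when $m$ is the (twisted) Coxeter number. For $(E_6,9)$, $({}^2E_6,12)$ and $(E_7,14)$, the node with the largest mark has coordinate $0$ and the others have coordinate $1$. The space $\Ls[1]$ is the sum of the irreducible $\Ls[0]$-modules whose lowest weights are the nodes with coordinate $1$.

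The scheme $\CN$ is the divisor of a single basic invariant $P$ on $\Ls[1]$. As the rank is one, $P$ is, up to a scalar, the only $\Ls[0]$-invariant of its degree. This determines the formulas below. Such factorizations also appear, for a different purpose, in the work of Vilonen and Xue \cite{VX,Xu26}.

Let $e$ be general in a component of $\CN$. Call $j$ an {\bf extra degree} if $\Ls^e\cap\Ls[j]$ has larger dimension than $\Ls^x\cap\Ls[j]$. Admissibility says that
\begin{equation}\label{adm}
[j\nu,(j+1)\nu]\cap\Z=\emptyset\quad\text{for every extra degree }j.
\end{equation}
No $j$ satisfies this when $\nu=(m-1)/m$, which proves (i). For (iii) we must show that multiple components violate (\ref{adm}) when $\nu\ge1/2$. Note that $j=1$ always violates it in this range.

\begin{proof}[Proof of Proposition \ref{est} for (twisted) Coxeter numbers]
Here $\Ls[1]$ has coordinates $x_i$ indexed by the nodes of the affine diagram, and $P=\prod x_i^{a_i}$, where the $a_i$ are the marks. The marks are all $1$ in inner type $A$ and in type ${}^2D_n$. They are at most $2$ in the other types $A$--$D$, including ${}^3D_4$, and at most $3$ in types $E_6$ and ${}^2E_6$; see \cite[Table 1]{RLYG} for the twisted diagrams. In type ${}^2A_2$ we have $m=6$, and $\nu=5/6$ is covered by (i). This gives (ii) and (iv).

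Let $\nu\ge1/2$ and $a_i\ge2$. A general $e$ with $x_i=0$ is regular nilpotent in the subalgebra generated by the other nodes. If removing the node $i$ disconnects the diagram, then the summands of $e$ commute, so $1$ is an extra degree. Outside types $G_2$, $F_4$, $E_8$, three cases remain.

In type $B_n$ the subalgebra is $D_n$, with exponents $1,3,\dots,2n-3$ and $n-1$. The degrees of $\Ls^x$ are $1,3,\dots,2n-1$, so $n-1$ is extra. Since $m=2n$, its interval is $[d/2-\nu,d/2]$. This contains the integer $(d-1)/2$.

In type ${}^2A_{2n}$ the subalgebra is $C_n$. As $dP$ vanishes at $e$, the element $e$ is not regular in $\Ls$, so it has Jordan type $(2n,1)$. The centralizer of its triple is a one-dimensional torus, whose Lie algebra must have degree $0$ or $m/2$. Neither degree occurs in $\Ls^x$, since the twisted Coxeter element has no eigenvalue $\pm1$. Both degrees violate (\ref{adm}).

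In type $E_7$ the subalgebra is $A_7$. All degrees of $\Ls^x$ are odd, so $2$ and $4$ are extra. We have $\nu\ge3/5$. Now $3\in[4\nu,5\nu]$ if $\nu\le3/4$, and $2\in[2\nu,3\nu]$ if $\nu\ge2/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{est} in the remaining cases]
In the three cases that concern (iii) and (iv), the derived algebra of $\Ls[0]$ is $\mathfrak{sl}_2$. Below, $x_i$ and $y_i$ are scalars, the $v_i$ lie in the standard representation, and $[v_iv_j]$ is a determinant. A product of $\mathfrak{sl}_2$-invariants is $\Ls[0]$-invariant when its multidegree is proportional to the marks.

For $(E_6,9)$ we have $P=x_1x_2x_3[v_1v_2][v_1v_3][v_2v_3]$, which is reduced.

For $(E_7,14)$, the two long arms of the diagram give $(x_i,y_i,v_i)$, $i=1,2$, with marks $(1,2,3)$. The short arm gives $v_3$. We have
\[P=x_1x_2\,y_1^2y_2^2\,[v_1v_2]^2[v_1v_3][v_2v_3].\]
On $y_i=0$ the root vector of $x_i$ commutes with $e$, so $1$ is extra. On $[v_1v_2]=0$ we can conjugate $e$ so that $v_1,v_2$ are lowest weight vectors and $v_3$ is a highest weight vector. Then $e$ is regular in the subalgebra with simple roots $\alpha_0,\alpha_1,\alpha_3,\alpha_2+\alpha_4,\alpha_5,\alpha_6,\alpha_7$ in Bourbaki's numbering. This subalgebra has type $A_7$. Again the degrees of $\Ls^x$ are odd, and $\nu\ge1/2$ implies $\nu\ge3/5$. So the previous argument applies.

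For $({}^2E_6,12)$, number the nodes $\beta_0,\dots,\beta_4$, with marks $1,2,3,2,1$ and with $\beta_3,\beta_4$ long. The nodes $\beta_0,\beta_1,\beta_3,\beta_4$ give respectively $x_1$, $v_1$, a binary quadratic form $\varphi$, and $y_1$. We have
\[P=x_1^2\,y_1^2\,\varphi(v_1)^2\operatorname{disc}(\varphi).\]
The table shows, for each double component, a subalgebra containing $e$ after conjugation, the orbit of $e$ there, and the degrees of its centralizer there.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{component}&\text{simple roots}&\text{orbit}&\text{degrees}\\\hline
x_1=0&\beta_1,\beta_2,\beta_3,\beta_4&F_4(a_1)\text{ in }F_4&1,2,3,5,5,7\\
y_1=0&\beta_0,\beta_1,\beta_2,\beta_3&(6,2)\text{ in }C_4&1,1,2,3,3,5\\
\varphi(v_1)=0&\beta_0,\beta_1,\beta_2+\beta_3,\beta_4&(8)\text{ in }C_4&1,3,5,7
\end{array}\]
The degrees of $\Ls^x$ are $1,2,5,7,10,11$, so $3$ is extra in each row. It violates (\ref{adm}) for $\nu=7/12$ and for $\nu=11/12$.

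In all three cases the multiplicities are at most $2$, and no multiple component is admissible when $\nu\ge1/2$. This completes the proof of Proposition \ref{est}, and with it the proof of Theorem \ref{main}.
\end{proof}

\appendix
\section{Assumption on $\mathrm{char}(k)$}\label{appchar}

In characteristic $p>0$ we ask that $p$ exceed a bound depending only on the root system, chosen so that the following hold for $\Lg$ and its Levi subalgebras.
\begin{itemize}
\item The prime $p$ does not divide the order of the automorphism group of the root system. In particular all maximal tori over $F$ are tame.
\item The Killing form of the derived algebra is non-degenerate, and the theory of $\mathfrak{sl}_2$-triples and Slodowy slices is as in characteristic zero.
\item The regular eigenvalues of automorphisms of the root system, and the finitely many explicit computations of Sections \ref{secind} and \ref{secone}, are as in characteristic zero.
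\end{itemize}

The descent may produce degrees whose denominators are divisible by $p$. This is why $\mu$ is treated as a group scheme. It is linearly reductive in every characteristic, so fixed loci in smooth varieties are smooth. Up to conjugacy, a grading is given by a pinned automorphism together with a homomorphism from $\mu$ to the torus it fixes (cf. \cite[\S2]{RLYG}). Only finitely many decompositions into homogeneous pieces arise in this way. For $p$ large, each of them is the weight decomposition for a smooth diagonalizable group. Hence the graded Jordan decomposition, the graded Jacobson--Morozov theorem and the conjugacy of Cartan subspaces hold as usual.

\end{document}
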